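\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\diag}{diag}
\newcommand{\der}{\mathrm{der}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tm}{\tilde\mu}
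\newcommand{\eps}{\varepsilon}
\newcommand{\Ao}[1]{{}^2\!A_{#1}^{\mathrm{o}}}
\newcommand{\As}[1]{{}^2\!A_{#1}^{\mathrm{sp}}}

\begin{document}

\title[Complete Intersection Locus of Affine Schubert Varieties]{On the Complete Intersection Locus of Schubert Varieties in Twisted Affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spherical Schubert varieties in the affine Grassmannian attached to a special parahoric subgroup of a tamely ramified reductive group, over a field of characteristic different from $2$ and $3$. We determine all points at which such a variety is a local complete intersection. For split groups, the only singularities that occur at these points come from nilpotent cones of type $A$. For ramified orthogonal, odd unitary, and triality groups there are three further infinite series, which we describe by one determinantal identity, and one sporadic case. As a consequence, we find the complete intersection locus of the corresponding local models of Shimura varieties.
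\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation and Main Results}
Let $G$ be a reductive group over $k((t))$ and $\G$ a special parahoric model. The orbit closures $X_\lambda$ of the positive loop group of $\G$ in the affine Grassmannian are indexed by dominant coweights $\lambda$. They occur as special fibers of local models \cite{PZ}, so their singularities are those of the reduction of Shimura varieties with special parahoric level. They are normal and Cohen--Macaulay, with rational singularities \cite{PR08}. One would like to know where they have the much stronger property of being a local complete intersection (\emph{lci}).

The corresponding question for smoothness has a long history. For split groups, the smooth locus of $X_\lambda$ is the open orbit, by Evens and Mirkovi\'c \cite{EM} and by Malkin, Ostrik, and Vybornov \cite{MOV}. For ramified groups, Haines and Richarz \cite{HR} classify the smooth and the rationally smooth $X_\lambda$, and the smooth locus is studied by Besson and Hong \cite{BH} and by Pappas and Zhou \cite{PZh}. He, Pappas, and Rapoport \cite{HPR} classify smooth and semi-stable local models, and Peng \cite{Pe} has recently determined the Gorenstein local models for $\GL_n$.

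Less is known about the lci property. In the finite flag variety of $\GL_n$, the lci Schubert varieties have been classified by \'Ulfarsson and Woo \cite{UW}. In the affine Grassmannian, the standard example is the variety of sublattices of a fixed colength. It has the singularities of a nilpotent cone \cite{L81,MV}, and in rank two it describes the Hilbert modular varieties of Deligne and Pappas \cite{DP}. For split groups in characteristic zero, the question is part of the search for symplectic complete intersections \cite{LNSS,Na}. To our knowledge, the lci locus of $X_\lambda$ has not been determined before, even for split groups.

The orbits in $X_\lambda$ pass through points $t^\mu$, where $\mu$ is dominant and $\lambda-\mu$ is a sum of simple roots of a reduced root system $R$. The simple roots that occur form a subdiagram of the Dynkin diagram, the \emph{support} of $\lambda-\mu$. Each connected component $J$ of the support determines a simple factor of a Levi subgroup, and hence an absolutely simple group $G_J$ with a special parahoric. Our result is the following.

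\begin{thm}[main theorem, cf.\ Thm.~\ref{thm:main}]\label{thm:intro:main}
Assume that $G$ is tamely ramified and that the characteristic of $k$ does not divide $6\,|\pi_1(G_\der)|$. Then $X_\lambda$ is lci at $t^\mu$ if and only if every component $J$ of the support of $\lambda-\mu$ satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] $G_J$ is split of type $A$, and on $J$ the coweight $\lambda$ is a multiple of the fundamental weight of an end node.
\item[(B)] $G_J$ is a ramified even orthogonal group, a ramified triality group, or a ramified odd unitary group whose parahoric has symplectic reductive quotient. If the chain $J=\{1,\dots,n\}$ is numbered so that $\alpha_n$ is short, then the Dynkin labels of $\lambda$ at $2,\dots,n$ vanish, and $\alpha_n$ occurs exactly once in $\lambda-\mu$.
\item[(C)] $G_J$ is a ramified triality group, and on $J$ the coweight $\lambda$ is the short dominant root and $\mu$ is zero.
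\end{enumerate}
\end{thm}

The singularity at $t^\mu$ is described by a transversal slice, which is a product over the components $J$. So we may assume that the support is the whole connected diagram. The proof then consists of two steps.

\begin{thm}[first step, cf.\ Thm.~\ref{thm:first}]\label{thm:intro:first}
If $X_\lambda$ is lci at $t^\mu$, then it is rationally smooth there, and one of {\upshape(A)}, {\upshape(B)}, {\upshape(C)} holds.
\end{thm}

\begin{thm}[second step, cf.\ Thm.~\ref{thm:second}]\label{thm:intro:second}
In each of the three cases, $X_\lambda$ is lci at $t^\mu$. In case {\upshape(B)}, the slice is the complete intersection
\[\det\begin{pmatrix}x-z^r&b\\c&P(x)\end{pmatrix}=x^\ell\;,\]
where $z$ is a scalar, $b$ and $c$ are vectors, and $P$ is an $n\times n$-matrix of polynomials in $x$ with prescribed degrees and leading terms. The exponent $r$ is $1$ for unitary, $2$ for orthogonal, and $3$ for triality groups.
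\end{thm}

For the first step, a parity argument shows that the weight $\mu$ has multiplicity one in the representation of highest weight $\lambda$. Berenstein and Zelevinsky \cite{BZ} have listed such pairs. This cannot finish the proof, because different groups share the same root system $R$ and behave differently. The remaining cases are excluded by producing too many tangent vectors.

For the second step, we construct a morphism from the slice to the scheme of matrices above. The source of this morphism has no evident equations, but its curves stable under a torus are known, and this suffices to show that the morphism is finite. We then prove that it is birational and that its target is normal.

Our results concern special parahorics only. Deeper level structures and the characteristics $2$ and $3$ are not treated.

\subsection*{Structure}
There are five sections. Section~\ref{sec:def} collects what we need about Schubert varieties and their slices. In sect.~\ref{sec:main}, Thm.~\ref{thm:intro:main} is reduced to Thm.~\ref{thm:intro:first} and Thm.~\ref{thm:intro:second}, which are proven in sects.~\ref{sec:first} and \ref{sec:second}. Section~\ref{sec:global} lists the Schubert varieties that are lci everywhere and gives the application to local models.

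\section{Definition of the Schubert Varieties}\label{sec:def}
We first fix the notation and describe the loop group as a group of fixed points. We then recall the transversal slices, a normal form for their points, and their invariant curves.

\subsection{Affine Grassmannian}
Let $k$ be an algebraically closed field, $F=k((t))$, and $G$ a connected reductive group over $F$ that splits over a tamely ramified extension. Throughout, the characteristic of $k$ is zero or a prime not dividing $6\,|\pi_1(G_\der)|$. Let $S$ be a maximal split torus, $T$ its centralizer, and $B\supset T$ a Borel subgroup. Let $\G$ be the parahoric group scheme of a special vertex in the apartment of $S$, and put $\Gr:=LG/L^+\G$.

Every element $\mu$ of the group $X_*(T)_I$ of Galois coinvariants gives a point $t^\mu\in\Gr$. The images $\alpha_i$ of the absolute simple coroots are the simple roots of a reduced root system $R$, the dual of the \'echelonnage root system. We write $\varpi_i$ for its fundamental weights, and $\mu\le\lambda$ if
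\begin{equation}\label{eq:ci}
\lambda-\mu=\sum\nolimits_i c_i\,\alpha_i\quad\text{with integers }c_i\ge0\;.
\end{equation}
For dominant $\lambda$, the \emph{Schubert variety} $X_\lambda$ is the reduced closure of the $L^+\G$-orbit $O_\lambda$ of $t^\lambda$. We use the following known properties.
\begin{enumerate}
\item[(S1)] $X_\lambda$ is the union of the $O_\mu$ with $\mu\le\lambda$ dominant, and $O_\mu$ has codimension $2\sum c_i$ \cite{Ri}.
\item[(S2)] $X_\lambda$ is normal and Cohen--Macaulay and has a rational resolution \cite[Thm.~8.4]{PR08}. In particular, its local rings are pseudo-rational in the sense of \cite{LT}. Under our assumption on the characteristic, $X_\lambda$ depends only on the adjoint group, the vertex, and the image of $\lambda$; cf.\ \cite{PR08,HR}.
\item[(S3)] The stalk of the intersection complex of $X_\lambda$ at $t^\mu$ lives in degrees congruent to $\dim X_\lambda$ modulo $2$. Its total dimension is the multiplicity $m_\lambda(\mu)$ of $\mu$ in the irreducible representation of highest weight $\lambda$ of the complex Lie algebra with root system $R$ \cite{L83,Zh}.
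\end{enumerate}
The lci locus is open and $L^+\G$-stable. Hence, if it contains $t^\mu$, it contains $t^\nu$ for every dominant $\nu$ with $\mu\le\nu\le\lambda$. By (S2), we may and do assume that $G_\der$ is simply connected.

\subsection{Twisted Loops}\label{ssec:loops}
Choose a tame extension $k((v))$ of $F$, with $v^m=t$, over which $G$ splits and the vertex becomes hyperspecial. Let $\zeta$ be a primitive $m$th root of unity. There are a split group $H$ over $k$ and an automorphism $\theta$ of $H$, which preserves a Borel pair and satisfies $\theta^m=1$, such that $LG$ is the group of fixed points of
\[\sigma(g)(v):=\theta(g(\zeta v))\]
on the loop group of $H$. The group $L^+\G$ is the neutral component of $(L^+H)^\sigma$. Accordingly, the Lie algebra of $LG$ is graded by subspaces $v^j\hh_j$, where $\hh_j$ is an eigenspace of $\theta$. The Lie algebra $\pp$ of $L^+\G$ is the part of degree $\ge0$.

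The natural map $\Gr\to\Gr_H$ sends $t^\mu$ to $v^{\tm}$, where $\tm:=\sum_{j=0}^{m-1}\theta^j\mu'$ for any lift $\mu'\in X_*(T)$ of $\mu$. We denote the simple roots of $H$ by $a_j$ and the fundamental weights of $H_\der$ by $\omega_j$.

If $G$ is split, then $m=1$ and $R$ is the system of coroots. For non-split groups with absolutely simple adjoint group, the possibilities are as follows; here $\hh_0$ refers to the derived group.
\[\begin{array}{c|cccccc}
\text{type}&{}^2\!A_{2n-1}&{}^2\!D_{n+1}&{}^2\!E_6&{}^3\!D_4&\Ao{2n}&\As{2n}\\\hline
m&2&2&2&3&2&4\\
\hh_0&\mathfrak{sp}_{2n}&\mathfrak{so}_{2n+1}&\mathfrak f_4&\mathfrak g_2&\mathfrak{so}_{2n+1}&\mathfrak{sp}_{2n}\\
R&C_n&B_n&F_4&G_2&B_n&B_n
\end{array}\]
In the first two columns $n\ge2$, and ${}^2\!A_3={}^2\!D_3$. In the first four columns, $\theta$ preserves a pinning. The last two columns, where $n\ge1$, correspond to the two kinds of special vertices of the odd unitary group. In type $\As{2n}$, the automorphism $\theta^2$ is conjugation by $\diag(1,\dots,1,-1,1,\dots,1)$, with $-1$ in the middle.

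For $R=B_n$ we use the usual coordinates, $\alpha_i=\eps_i-\eps_{i+1}$ and $\alpha_n=\eps_n$. For $R=G_2$ we let $\alpha_1$ be long and $\alpha_2$ short.

\subsection{Transversal Slices}
Let $L^{--}$ be the group of $\sigma$-fixed elements of $H(k[v^{-1}])$ that equal $1$ at $v=\infty$. For dominant $\mu\le\lambda$, the \emph{slice} is
\[W=W^\lambda_\mu:=L^{--}t^\mu\cap X_\lambda\;.\]
The point $t^\mu$ has an open neighborhood in $X_\lambda$ that is the product of $W$ with an affine space of dimension $\dim O_\mu$; cf.\ \cite{Ku,MOV,HR}. The torus $\TT:=S\times\Gm$ acts on $W$, where $S$ is regarded over $k$ and $\Gm$ acts by loop rotation. The second factor contracts $W$ to $t^\mu$. By (S1) and (S2), $W$ is therefore an irreducible normal affine variety of dimension $2\sum c_i$.

\subsection{Gauss Form}
We use the description of slices given by Braverman, Finkelberg, and Nakajima \cite{BFN}. The image in $\Gr_H$ of a point of $W$, with values in any $k$-algebra, has a unique representative of the form
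\begin{equation}\label{eq:gauss}
g=u\,\tau\,v^{\tm}\,u_-\;.
\end{equation}
Here $u$, $\tau$, and $u_-$ are power series in $v^{-1}$ with constant term $1$. They take values in the positive unipotent subgroup, the maximal torus of $H_\der$, and the negative unipotent subgroup, respectively. Indeed, one takes the Gauss decomposition of an element of $L^{--}$, moves $v^{\tm}$ past the last factor, and removes a polynomial loop on the right. The product $g$ is a Laurent polynomial in $v$, and it determines the point of $W$. By uniqueness,
\begin{equation}\label{eq:sigma}
\sigma(u)=u\;,\qquad\sigma(\tau)=\tau\;,\qquad\sigma(u_-)=\tm(\zeta)^{-1}\,u_-\,\tm(\zeta)\;.
\end{equation}

\subsection{Invariant Curves}\label{ssec:curves}
As in any Kac--Moody flag variety, the $\TT$-stable curves through $t^\mu$ are orbit closures of affine root groups, and they join $t^\mu$ to its images under affine reflections \cite{Ku}. Those in $L^{--}t^\mu$ come in pairs, indexed by a positive root $\gamma\in R$ and an integer $a\ge1$. They are
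\begin{equation}\label{eq:curves}
s\mapsto\exp(se)\,v^{\tm}\qquad\text{and}\qquad s\mapsto v^{\tm}\exp(sf)\;,
\end{equation}
and they end at $t^{\mu+a\gamma}$ and $t^{s_\gamma(\mu+a\gamma)}$. Here $e$ and $f$ have the same negative degree and opposite $S$-weights. Both curves lie in $W$ if the dominant conjugate of $\mu+a\gamma$ is $\le\lambda$, and otherwise neither does. In the former case, $a\gamma\le\lambda-\mu$.

The vector $e$ is a power of $v$ times a sum of nonzero root vectors, taken over a $\theta$-orbit of positive roots. These are the roots whose coroots map to $\gamma$, except possibly when $G$ is odd unitary and $\gamma=\eps_i$. In that case, there are two orbits to consider, with $S$-weights $\eps_i$ and $2\eps_i$. In type $\Ao{2n}$, the value $a=1$ gives weight $2\eps_i$ and degree $-1$. In type $\As{2n}$, the value $a=1$ gives weight $\eps_i$ and degree $-1$, and $a=2$ gives weight $2\eps_i$ and degree $-4$.

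\section{Complete Intersection Locus}\label{sec:main}
Let $\mu\le\lambda$ be dominant, and let $M$ be the standard Levi subgroup belonging to the support $\{i;\ c_i>0\}$ of $\lambda-\mu$. The adjoint group of $M$ is a product over the components $J$ of the support. Each factor is the Weil restriction of an absolutely simple group $G_J$ over a Laurent series field, and $G_J$ inherits a special vertex. We write $\lambda_J$ and $\mu_J$ for the images of $\lambda$ and $\mu$.

\begin{thm}[main theorem]\label{thm:main}
The Schubert variety $X_\lambda$ is lci at $t^\mu$ if and only if every component $J$ satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] $G_J$ is split of type $A_n$, and $\lambda_J$ is a multiple of $\varpi_1$ or of $\varpi_n$.
\item[(B)] $G_J$ is of type ${}^2\!D_{n+1}$ or $\As{2n}$, or of type ${}^3\!D_4$ with $n=2$. Moreover, $\lambda_J$ is a multiple of $\varpi_1$, and $c_n=1$.
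\item[(C)] $G_J$ is of type ${}^3\!D_4$, $\lambda_J=\varpi_2$, and $\mu_J=0$.
\end{enumerate}
\end{thm}

\begin{rem}
Case (A) is the standard example recalled in the introduction. In type $\As{2n}$ with $\lambda_J=\eps_1$, the slice in (B) is an affine space; this is the ``exotic smoothness'' discovered by Richarz, see \cite{Ar,HR}. Condition (B) also occurs for groups of type ${}^2\!A_{2n-1}$ and ${}^2\!E_6$, since these have Levi factors of orthogonal type.
\end{rem}

We call $(\lambda,\mu)$ \emph{primitive} if the adjoint group of $G$ is absolutely simple and all $c_i$ are positive.

\begin{proof}[Proof of the main theorem]
We reduce to primitive pairs by the Levi argument of \cite{MOV}. The slice attached to $(\lambda,\mu)$ in the affine Grassmannian of $M$ is a closed subvariety of $W$. Both have dimension $2\sum c_i$, and $W$ is integral, so they coincide. Weil restriction does not change the affine Grassmannian. By (S2), $W$ is therefore the product of the slices of the primitive pairs $(\lambda_J,\mu_J)$.

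A product is lci at a point if and only if all factors are lci at its projections. For primitive pairs, necessity is Thm.~\ref{thm:first} and sufficiency is Thm.~\ref{thm:second}.
\end{proof}

\section{Obstructions}\label{sec:first}
In this section, we prove that the conditions of the main theorem are necessary.

\begin{thm}[first step]\label{thm:first}
Let $(\lambda,\mu)$ be primitive, and let $X_\lambda$ be lci at $t^\mu$. Then $m_\lambda(\mu)=1$, and one of {\upshape(A)}, {\upshape(B)}, {\upshape(C)} holds.
\end{thm}

The proof combines a topological obstruction with a bound on the tangent space.

\subsection{Rational Smoothness}

\begin{prp}\label{prp:rational}
If $X_\lambda$ is lci at $t^\mu$, then $m_\lambda(\mu)=1$.
\end{prp}

\begin{proof}
Let $\mu$ be a maximal counterexample for the given $\lambda$. Let $U$ be the open union of the orbits $O_\nu$ with $\mu\le\nu\le\lambda$, and put $d:=\dim U$ and $e:=\dim O_\mu$. We use $l$-adic coefficients, with $l$ invertible in $k$.

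Since $U$ is lci, the complex $\bar{\mathbb Q}_l[d]$ on $U$ is perverse \cite[Lem.~III.6.5]{KW}. The natural map $\bar{\mathbb Q}_l[d]\to\IC_U$ is nonzero, hence surjective. By (S3) and the maximality of $\mu$, it is an isomorphism outside $O_\mu$ but not along $O_\mu$. Its kernel is thus a nonzero local system on $O_\mu$, placed in degree $-e$. The constant sheaf has no stalk in degree $-e$, so the long exact sequence shows that $\IC_U$ has a nonzero stalk in degree $-e-1$. But $d-e$ is even by (S1). This contradicts (S3).
\end{proof}

Berenstein and Zelevinsky \cite{BZ} prove that for irreducible $R$ and all $c_i>0$, the multiplicity $m_\lambda(\mu)$ equals one exactly in the following cases. (We have rewritten their conditions on $\mu$ in terms of the $c_i$.)
\begin{enumerate}
\item[(M1)] $R=A_n$ with $n\ge1$, and $\lambda$ is a multiple of $\varpi_1$ or of $\varpi_n$.
\item[(M2)] $R=B_n$ with $n\ge2$, $\lambda$ is a multiple of $\varpi_1$, and $c_n=1$.
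\item[(M3)] $R=G_2$, $\lambda$ is a multiple of the highest root $\varpi_1$, and $c_2=1$.
\item[(M4)] $R=G_2$, $\lambda$ is the short dominant root $\varpi_2$, and $\mu=0$.
\end{enumerate}

\subsection{Upper Bound for the Tangent Space}
The next lemma is well known; cf.\ \cite{HW}.

\begin{lem}\label{lem:upper}
Let $\mu<\lambda$. If $X_\lambda$ is lci at $t^\mu$, then $\dim T_{t^\mu}W<2\dim W$.
\end{lem}

\begin{proof}
Let $(\mathcal O,\mm)$ be the local ring of $W$ at $t^\mu$, of dimension $d$ and embedding dimension $d+c$. It is pseudo-rational by (S2). Let $\mathfrak q$ be a minimal reduction of $\mm$. The Brian\c{c}on--Skoda theorem of Lipman and Teissier \cite{LT} says that $\mathfrak q$ contains the integral closure of $\mathfrak q^d$. Thus $\mm^d\subset\mathfrak q$.

On the other hand, $\mathcal O/\mathfrak q=k[[y_1,\dots,y_c]]/(f_1,\dots,f_c)$, where $f_i=\sum f_{ij}y_j$ and the $f_{ij}$ have no constant term. The element $\det(f_{ij})$ generates the socle of this ring \cite{Wi}. Hence $\mm^c\not\subset\mathfrak q$, and $c<d$.
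\end{proof}

\subsection{Lower Bound for the Tangent Space}
We start from the tangent vector of an invariant curve and let the stabilizer of $t^\mu$ act on it. Arguments of this kind are used for the smooth locus in \cite{HR,PZh}.

\begin{lem}\label{lem:lower}
Let $R$ be of type $B_n$ with $n\ge1$ or of type $G_2$. Assume that the curves \eqref{eq:curves} lie in $W$. Let $\mathfrak e$ be the span of $e$ and its iterated brackets with vectors of negative $S$-weight and of degree $\ge0$. In the part of $\mathfrak e$ of negative degree, let $q_+$ be the dimension of the sum of the positive weight spaces, and $q_0$ the dimension of the zero weight space. Then
\[\dim T_{t^\mu}W\ge2q_++q_0\;.\]
\end{lem}

\begin{proof}
Put $\pp':=\Ad(t^\mu)\pp$. The space $T_{t^\mu}W\cong T_{t^\mu}X_\lambda/T_{t^\mu}O_\mu$ is a subspace of $\operatorname{Lie}(LG)/(\pp+\pp')$. It is stable under $\TT$ and under $\pp\cap\pp'$, and it contains $e$.

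Since $\mu$ is dominant, $\pp\cap\pp'$ contains all vectors of negative weight and of degree $\ge0$. For the same reason, $\pp+\pp'$ contains no nonzero vector of weight $\ge0$ and of negative degree. This gives $q_++q_0$ independent tangent vectors of weight $\ge0$.

The Weyl group contains $-1$, and this element is represented by a constant loop. So the second curve leads to the same computation, with the signs of the weights reversed and all vectors conjugated by $t^\mu$. This gives $q_+$ independent tangent vectors of negative weight.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Thm.~\ref{thm:first}]
By Prop.~\ref{prp:rational}, one of (M1)--(M4) holds. We compare this list with the table in sect.~\ref{ssec:loops}, noting that $R=A_1$ also occurs in types $\Ao2$ and $\As2$. Five cases are not covered by (A), (B), (C). In each of them, we first increase $\mu$ as indicated, which is allowed because the lci locus is open. We then show that $2q_++q_0\ge2\dim W$, which contradicts Lem.~\ref{lem:upper}. The structure constants that occur are divisible by no primes other than $2$ and $3$.

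\emph{Case 1: $G$ is split, with $R=B_n$ and $n\ge2$.} We take $\mu=\lambda-\eps_1$, so that $\dim W=2n$, and $(\gamma,a)=(\eps_1,1)$. Write $\mathfrak{sp}_{2n}$ as the space of quadratic forms in weight vectors $y_{\pm1},\dots,y_{\pm n}$. Then $e=v^{-1}y_1^2$. The space $\mathfrak e$ also contains $v^{-1}y_1y_{\pm j}$ for $j\ge2$, and $v^{-1}y_2^2$. Thus $q_+\ge2n$.

\emph{Case 2: type $\Ao{2n}$, with $n\ge1$.} Again we take $\mu=\lambda-\eps_1$ and $(\gamma,a)=(\eps_1,1)$, with $\dim W=2n$. The odd part of $\mathfrak{sl}_{2n+1}$ consists of the traceless quadratic forms in $y_0,y_{\pm1},\dots,y_{\pm n}$. We have $e=v^{-1}y_1^2$, and $\mathfrak e$ contains $v^{-1}y_1y_0$ and $v^{-1}y_1y_{\pm j}$ for $j\ge2$. Thus $q_+\ge2n$.

\emph{Case 3: $G$ is split, and {\upshape(M3)} holds.} We take $\gamma=\alpha_1+\alpha_2$, $a=1$, and $\mu=\lambda-\gamma$, so that $\dim W=4$. The simple root $a_1$ of $H$ is short, and $\gamma$ is the coroot of $3a_1+a_2$. Brackets with the root vector of $-a_1$ give the four weights $ja_1+a_2$, $0\le j\le3$, in degree $-1$. Thus $q_+\ge4$.

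\emph{Case 4: $G$ is split, and {\upshape(M4)} holds.} Here $\dim W=6$. For $(\gamma,a)=(\lambda,1)$, the vector $e$ is $v^{-1}$ times a highest root vector. All positive roots occur in $\mathfrak e$ in degree $-1$, so $q_+=6$.

\emph{Case 5: type $\As2$, with $c_1\ge2$.} We take $\mu=\lambda-2\eps_1$, so that $\dim W=4$, and $(\gamma,a)=(\eps_1,2)$. In terms of matrix units, $e=v^{-4}E_{13}$. The twisted loop algebra contains
\[E_{31}\;,\qquad y:=v\,(E_{21}+\kappa E_{32})\;,\qquad y':=v^3(E_{21}-\kappa E_{32})\]
for some $\kappa\ne0$. The vectors $e$, $[e,y]=v^{-3}(\kappa E_{12}-E_{23})$, and $[e,y']$ are nonzero, have positive weight, and have degrees $-4$, $-3$, and $-1$. The vectors
\[[e,E_{31}]=v^{-4}(E_{11}-E_{33})\;,\qquad[[e,y],y]=\kappa\,v^{-2}(E_{11}-2E_{22}+E_{33})\]
have weight zero. Thus $2q_++q_0\ge8$.
\end{proof}

\section{Equations of the Slices}\label{sec:second}
We now turn to sufficiency. Let $r\in\{1,2,3\}$, let $\pi=(\pi_1\le\dots\le\pi_n)$ be a sequence of nonnegative integers, and put $\ell:=1+\sum\pi_i$. We denote by $\A_r(\pi)$ the affine space of tuples $(z,b,c,P)$, where $z$ is a scalar, $b$ a row and $c$ a column of length $n$, and $P$ an $n\times n$-matrix over $k[x]$ with
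\begin{equation}\label{eq:degrees}
\deg\bigl(P_{ij}-\delta_{ij}\,x^{\pi_i}\bigr)<\min(\pi_i,\pi_j)\;.
\end{equation}
The determinant of
\[Q:=\begin{pmatrix}x-z^r&b\\c&P\end{pmatrix}\]
is monic of degree $\ell$. Let $Z_r(\pi)\subset\A_r(\pi)$ be the closed subscheme given by the $\ell$ equations $\det Q=x^\ell$. (The entries of $b$ and $c$ will be written $b^{(i)}$ and $c^{(i)}$, to distinguish them from the coefficients in \eqref{eq:ci}.)

For a primitive pair of type (B), we define these data as follows. We put $r=1$, $2$, $3$ in types $\As{2n}$, ${}^2\!D_{n+1}$, ${}^3\!D_4$, respectively. We write $\lambda=\ell\varpi_1$ if $n\ge2$ and $\lambda=\ell\eps_1$ if $n=1$. With $c_0:=\ell$, we put
\[\pi_i:=c_{n-i}-c_{n-i+1}\qquad(1\le i\le n)\;.\]
Then $\pi_1=c_{n-1}-1\ge0$, and $\pi_{i+1}-\pi_i\ge0$ is the Dynkin label of $\mu$ at the node $n-i$. Moreover, $\sum\pi_i=\ell-1$.

\begin{thm}[second step]\label{thm:second}
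Let $(\lambda,\mu)$ be primitive. In case {\upshape(A)}, $X_\lambda$ is lci. In case {\upshape(B)}, $W$ is isomorphic to $Z_r(\pi)$, which is a complete intersection. In case {\upshape(C)}, $W$ is a quadric cone in $\A^7$.
\end{thm}

The proof occupies the rest of this section. We write $\N_\ell$ for the scheme of $\ell\times\ell$-matrices with characteristic polynomial $x^\ell$. It is well known to be a normal complete intersection in every characteristic.

\subsection{Cases (A) and (C)}
In case (A), we may assume by duality that $X_\lambda$ is the variety of sublattices of colength $\ell$ in $k[[t]]^{n+1}$. Choosing a basis of the quotient defines a $\GL_\ell$-torsor over it. This torsor is an open subset of $\N_\ell\times\Hom(k^{n+1},k^\ell)$, so $X_\lambda$ is lci.

In case (C), we take $H=\mathrm{Spin}_8$. Then $\hh_{-1}$ is the seven-dimensional representation of $H^\theta=G_2$, and the orbit of a highest weight vector is dense in the invariant quadric cone $Y$. Such a vector is a sum of root vectors for three orthogonal roots, and its cube vanishes in the three eight-dimensional representations. Therefore,
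\[y\mapsto\exp(v^{-1}y)=1+v^{-1}y+\tfrac12v^{-2}y^2\]
is a morphism $Y\to L^{--}$. It is a closed immersion, because $y$ is one of the coefficients. Now $W$ is $G_2$-stable and contains the curve \eqref{eq:curves} for $(\gamma,a)=(\lambda,1)$. Hence it contains $Y$. Both varieties have dimension $6$, so $W=Y$.

\subsection{The Matrix Scheme}
Before comparing it with the slice, we examine $Z:=Z_r(\pi)$ itself. Its \emph{origin} is the point $Q=\diag(x,x^{\pi_1},\dots,x^{\pi_n})$.

\begin{prp}\label{prp:Z}
The scheme $Z$ is an integral and normal complete intersection of dimension $d:=2n+2\sum_i(n-i)\pi_i$.
\end{prp}

\begin{proof}
We number the rows and columns of $Q$ from $0$ to $n$ and put $\pi_0:=1$. Give $z$ the weight $1/r$, and give the coefficient of $x^s$ in $Q_{ij}$ the weight $(\pi_i+\pi_j)/2-s$. These weights are positive, and the equations are homogeneous.

The off-diagonal entries of $Q$ have $d$ coefficients in total, and $\dim\A_r(\pi)=d+\ell$. Let $\rho:Z\to\A^d$ be the projection to these coefficients. The only diagonal matrix in $Z$ is the origin. By homogeneity, $\rho$ is finite. Hence $Z$ is a complete intersection of dimension $d$.

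Next, we find two points at which $Z$ is normal. The cokernel $C$ of $Q$ is a $k[x]$-module of length $\ell$ with characteristic polynomial $\det Q$. This defines a morphism
\[\kappa_r:\ \A_r(\pi)\to[\mathfrak{gl}_\ell/\GL_\ell]\;,\]
and $Z$ is the inverse image of $\N_\ell$. The morphism is smooth at $Q$ if and only if the tangent space surjects onto $\Ext^1_{k[x]}(C,C)$. At the origin, this group is $\bigoplus_{i,j}k[x]/(x^{\min(\pi_i,\pi_j)})$. By \eqref{eq:degrees}, $\kappa_1$ is smooth at the origin, and hence everywhere by homogeneity.

Let $Q_1\in Z$ be obtained from the origin by setting $c^{(n)}=1$. In $\A_1(\pi)$, we vary its submatrix with row and column numbers $0$ and $n$ in the family
\[\begin{pmatrix}x-w&-w^{\pi_n+1}\\1&(x^{\pi_n+1}-w^{\pi_n+1})/(x-w)\end{pmatrix}\;.\]
The cokernel of this block is constantly $k[x]/(x^{\pi_n+1})$. So at $Q_1$, the kernel of the tangent map of $\kappa_1$ contains a vector that changes the entry $Q_{00}$. The tangent vectors that do not change $Q_{00}$ therefore already surject onto $\Ext^1$. Thus $\kappa_r$ is smooth at $Q_1$ for every $r$, and $Z$ is normal at $Q_1$. The same holds for the transpose of $Q_1$.

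Suppose that the singular locus of $Z$ has a component $D$ of dimension $\ge d-1$. It is homogeneous, and it is stable under the action $(b,c)\mapsto(sb,s^{-1}c)$ of $\Gm$. Hence $\rho(D)$ is either $\A^d$ or the zero set of a polynomial without constant term that is an eigenvector for this action. Such a polynomial cannot contain both a power of $b^{(n)}$ and a power of $c^{(n)}$. So $\rho(D)$ contains one of these two coordinate axes. Over either axis $Q$ is triangular, and $\det Q=x^\ell$ determines its diagonal. It follows that $D$ contains $Q_1$ or its transpose. This is impossible, since $Z$ is normal there.

By Serre's criterion, $Z$ is normal. Being a cone, it is connected, and hence integral.
\end{proof}

\begin{lem}\label{lem:minors}
The morphism that sends $Q\in Z$ to its leading principal minors of sizes $1,\dots,n$ dominates the space of tuples of monic polynomials of the corresponding degrees.
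\end{lem}

\begin{proof}
Let $\Delta_1,\dots,\Delta_n$ be monic with simple roots, with $\deg\Delta_i=\pi_0+\dots+\pi_{i-1}$, and put $\Delta_{n+1}:=x^\ell$. We construct $Q$ by bordering, starting from $(\Delta_1)$.

Suppose that $Q'$ has size $i$ and determinant $\Delta_i$. Its adjugate does not vanish at any root of $\Delta_i$. So there are a polynomial row $\xi$ and a polynomial column $\eta$ with
\[\xi\operatorname{adj}(Q')\,\eta\equiv-\Delta_{i+1}\pmod{\Delta_i}\;.\]
Subtracting polynomial combinations of the rows and columns of $Q'$, we may assume that $\xi\,Q'^{-1}$ and $Q'^{-1}\eta$ vanish at infinity. We border $Q'$ by $\xi$, $\eta$, and the unique polynomial that makes the determinant equal to $\Delta_{i+1}$.

The resulting matrix $Q$ has a Gauss decomposition whose unipotent factors equal $1$ at infinity, and whose diagonal entries have leading terms $x^{\pi_0},\dots,x^{\pi_n}$. Hence $b$ and $c$ are constant. As $\pi$ is increasing, the Schur complement $P-cb/\Delta_1$ satisfies the bounds \eqref{eq:degrees}. Then so does $P$.
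\end{proof}

From now on, we are in case (B). Since $c_{n-i}=1+\pi_1+\dots+\pi_i$, we have $d=2(c_1+\dots+c_n)=\dim W$.

\subsection{Matrix Coefficients}
We choose a chain of nodes $1,\dots,n$ in the Dynkin diagram of $H$ such that $a_i^\vee$ maps to $\alpha_i$. In the orthogonal and triality cases, $\theta$ fixes the nodes $1,\dots,n-1$. The remaining $r$ nodes are all adjacent to $n-1$ and form the $\theta$-orbit of $n$. We then put $x:=v^r$. In the unitary case, the diagram is the chain $1,\dots,2n$, and we put $x:=v^2$.

For each node $j$ of $H$, let $V_j$ be an irreducible representation of $H$ whose lowest weight on $H_\der$ is $-\omega_j$. Let $g$ be a point of $W$ in the form \eqref{eq:gauss}. We denote by $g_j$ its matrix on $V_j$, multiplied by that power of $v$ which makes $v^{\tl}$ fix the lowest weight vector. Since $g$ lies in the closure of the double coset of $v^{\tl}$, the entries of $g_j$ are polynomials in $v$. The diagonal entry at the lowest weight vector is the monic polynomial
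\[A_j:=v^{\langle\tl-\tm,\,\omega_j\rangle}\,\omega_j(\tau)^{-1}\;.\]

We order weight vectors from the lowest one upwards, so that $u$ acts by lower and $u_-$ by upper triangular matrices. In $V_n$, consider the $n+1$ extremal weights obtained from $-\omega_n$ by successively adding $a_n,a_{n-1},\dots,a_1$. We write the corresponding submatrix of $g_n$ as
\[\begin{pmatrix}A_n&\beta\\\eta&\delta\end{pmatrix}\;,\]
with $\delta$ of size $n$. In $V_{n-1}$, consider the $n$ extremal weights obtained from $-\omega_{n-1}$ by successively adding $a_{n-1},\dots,a_1$. Let $h$ be the corresponding submatrix of $g_{n-1}$. The two $n$-dimensional spaces are isomorphic representations of the subgroup $\mathrm{SL}_n$ with simple roots $a_1,\dots,a_{n-1}$, and we choose matching bases. If $n=1$, we put $h:=x^\ell$.

Both sets of weights are closed under passing to lower weights. So \eqref{eq:gauss} induces Gauss decompositions of both submatrices. The Schur complement $\delta-\eta\beta/A_n$ and the matrix $h$ have the same unipotent factors. Their diagonal factors differ by the character $a_n-\omega_n+\omega_{n-1}$. Expanding it in fundamental weights gives
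\begin{equation}\label{eq:schur}
A_n\,\delta-\eta\,\beta=\begin{cases}h&\text{if $r=2$ or $r=3$},\\A_{n+1}\,h&\text{if $r=1$}.\end{cases}
\end{equation}
The weights belonging to $h$ add up to $-n\omega_{n-1}+\sum_{i<n}i\,a_i$. This equals $-(n-1)\sum\omega_j$, where $j$ runs over the neighbors of $n-1$ outside $\{1,\dots,n-1\}$. Taking the normalization into account, we obtain
\begin{equation}\label{eq:det}
\det h=x^\ell\,\prod\nolimits_jA_j^{\,n-1}\;.
\end{equation}
The diagonal Gauss factors of $h$ have leading terms $x^{\pi_1+1},\dots,x^{\pi_n+1}$. Since $\pi$ is increasing,
\begin{equation}\label{eq:hdeg}
h_{ij}-\delta_{ij}\,x^{\pi_i+1}\ \text{has smaller degree in $v$ than}\ x^{\min(\pi_i,\pi_j)+1}\;,
\end{equation}
where $\delta_{ij}$ is the Kronecker symbol. Finally, the entries of $\beta$ and $\eta$ have smaller degree than $A_n$.

\subsection{Orthogonal and Triality Case}
Since $c_n=1$, we have $A_n=v-z$ for a function $z$ on $W$. Thus $b:=\beta$ and $c:=\eta$ are constant in $v$. By \eqref{eq:sigma}, the polynomials $A_j$ in \eqref{eq:det} are the $v-\zeta^iz$, and their product is $x-z^r$.

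For $i<n$, the automorphism $\theta$ fixes $\omega_i$ and acts trivially on the root groups of $\pm a_i$, and $\langle\tm,a_i\rangle$ is divisible by $r$. So \eqref{eq:sigma} also shows that $h$ is a polynomial in $x$. Evaluating \eqref{eq:schur} at $v=z$, we get
\begin{equation}\label{eq:key}
h|_{x=z^r}=-c\,b\;,\qquad\det h=x^\ell\,(x-z^r)^{n-1}\;.
\end{equation}

\subsection{Unitary Case}
Here $A_n$ has degree $2$ in $v$. The automorphism $\theta^2$ acts by $-1$ on the root spaces of $a_n$ and $a_{n+1}$, and trivially on those of the other simple roots. Moreover, $\tm$ is divisible by $2$. Applying \eqref{eq:sigma} twice, we see that $A_n$, $\delta$, and $h$ are even in $v$, while $\beta$ and $\eta$ are odd. Applying it once relates $A_n$ to $A_{n+1}$. We can therefore write
\[A_n=x-z\;,\qquad A_{n+1}=x+z\;,\qquad\beta=v\,b\;,\qquad\eta=2v\,c\;,\]
with $z$, $b$, and $c$ constant in $v$. Evaluating \eqref{eq:schur} at $x=z$ gives $2z\,(h|_{x=z}+cb)=0$. As $W$ is integral, the next lemma shows that \eqref{eq:key} holds in this case too, with $r=1$.

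\begin{lem}
The function $z$ does not vanish identically on $W$.
\end{lem}

\begin{proof}
Consider the Levi subgroup of semisimple rank one attached to $\eps_1$. It is of type $\As2$. Its slice for the pair $(\mu+\eps_1,\mu)$ is contained in $W$, and $z$ restricts to the function of the same name. So we may assume $n=1$.

Suppose that $z=0$. Then $\tau=1$, and
\[g_1=L\,\diag(x,x^\ell,x^{2\ell-1})\,U\;,\]
with $L$ lower and $U$ upper unipotent. The first column of $g_1$ is polynomial. Hence $L_{21}$ is a constant multiple of $v^{-1}$, and $L_{31}=\kappa/x$ with $\kappa$ constant. By \eqref{eq:sigma}, $L_{32}$ is a constant multiple of $v^{-1}$ as well. The twisted loop algebra has no vector of positive weight in degree $-2$, so $L$ agrees up to terms of order $v^{-3}$ with the exponential of its term of degree $-1$. Thus $\kappa$ is a nonzero multiple of $c^2$. In the same way, $U_{23}$ is a constant multiple of $v^{-1}$, and $U_{13}=\kappa'/x$ with $\kappa'$ a nonzero multiple of $b^2$.

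The lower right entry of $g_1$ is now $\kappa\kappa'/x$ plus a polynomial. It follows that $bc=0$ on $W$. But $b$ is nonzero on one of the curves for $(\gamma,a)=(\eps_1,1)$, and $c$ is nonzero on the other. This contradicts the irreducibility of $W$.
\end{proof}

\subsection{Finiteness}
We return to all three types. By \eqref{eq:key}, the matrix
\[P:=\frac{h+c\,b}{x-z^r}\]
is polynomial in $x$. It satisfies \eqref{eq:degrees} because of \eqref{eq:hdeg}. The Schur complement of $Q_{00}$ in the corresponding matrix $Q$ is $h/(x-z^r)$, so \eqref{eq:key} gives $\det Q=x^\ell$. We have constructed a morphism
\[\Phi:\ W\to Z\;,\qquad g\mapsto(z,b,c,P)\;.\]

\begin{lem}\label{lem:finite}
The morphism $\Phi$ is finite and surjective.
\end{lem}

\begin{proof}
The coordinates of $\Phi$ are eigenfunctions of $\TT$, and they vanish at $t^\mu$. For finiteness, it is therefore enough to show that the fiber over the origin is a single point. If it is not, then it contains a $\TT$-stable curve, by Borel's fixed point theorem applied to its weighted projectivization. This is one of the curves \eqref{eq:curves}, with $a\gamma\le\lambda-\mu$.

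Since $c_n=1$, the root $\gamma$ is of the form $\alpha_i+\dots+\alpha_j$, and $a=1$ if $j=n$. By sect.~\ref{ssec:curves}, the vectors $e$ and $f$ then have nonzero components along the roots $\pm(a_i+\dots+a_j)$. If $j<n$, this root is a difference of two weights belonging to $h$, so $h$ is not diagonal along the curve. If $j=n$, one of $b$ and $c$ is nonzero along the curve. In neither case does the curve map to the origin.

Surjectivity follows, because $Z$ is irreducible of dimension $\dim W$.
\end{proof}

\subsection{Birationality}
The following argument is a variant of the construction of coordinates on spaces of monopoles in \cite{FKMM}.

\begin{lem}\label{lem:birational}
The morphism $\Phi$ is birational.
\end{lem}

\begin{proof}
The point $\Phi(g)$ determines $A_n$, $\beta$, $\eta$, and $h$. Through the Gauss decompositions, it determines $A_j$ and the coordinates of $u$ and $u_-$ along $\pm a_j$ for $j\le n$. By \eqref{eq:sigma}, it determines them for all nodes $j$. In particular, it determines $\tau$.

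Comparing diagonal Gauss factors, we find that the leading principal minors of $Q$ of sizes $1,\dots,n$ are $x-z^r,A_{n-1},\dots,A_1$. In the unitary case, $A_{2n+1-j}(x)=\pm A_j(-x)$. By Lem.~\ref{lem:minors} and Lem.~\ref{lem:finite}, there is thus a dense open subset $W'\subset W$ on which the polynomials $v$ and $A_j$, for all nodes $j$, are pairwise coprime.

Let $g$ and $g'$ be points of $W'$, with values in $k$ or in the dual numbers, such that $\Phi(g)=\Phi(g')$. We claim that $g=g'$. The first row of the matrix of $u_-$ on $V_j$ is the first row of $g_j$ divided by $A_j$. The entries of these rows generate the coordinate ring of the negative unipotent subgroup. So $u_-$ is a rational function of $v$ that is regular away from the roots of the $A_j$.

At a root of $A_j$, the loop $g$ is regular and all other $A_i$ are units. Hence $g$ lies in the big cell for the minimal parabolic subgroup of $j$. It follows that
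\[u_-=x_{-a_j}(\varphi)\;u''\;,\]
where $\varphi$ is the coordinate along $-a_j$, and $u''$ is regular at that root. The function $\varphi$ is the same for $g$ and $g'$. Therefore $u_-^{-1}u'_-$ is regular on the whole projective line. It equals $1$ at infinity, so $u_-=u_-'$. The same argument, applied to $u'u^{-1}$, gives $u=u'$. This proves the claim.

Thus $\Phi$ is injective and unramified on $W'$. Since it is dominant, it is birational.
\end{proof}

\subsection{Conclusion}
By Lem.~\ref{lem:finite} and Lem.~\ref{lem:birational}, $\Phi$ is a finite birational morphism of integral schemes. Its target is a normal complete intersection by Prop.~\ref{prp:Z}. Hence $\Phi$ is an isomorphism. This proves Thm.~\ref{thm:second}, and with it the main theorem.\qed

\begin{rem}
If all $c_i$ equal $1$, then $\pi=(0,\dots,0,\ell-1)$. Eliminating $P$, we find that $W$ is the hypersurface
\[b^{(n)}c^{(n)}+\bigl(z^r+b^{(1)}c^{(1)}+\dots+b^{(n-1)}c^{(n-1)}\bigr)^\ell=0\;.\]
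For $\ell=1$, this is an affine space in the unitary case, a quadric cone in the orthogonal case, and a four-dimensional singularity of type $A_2$ in the triality case.
\end{rem}

\section{Consequences for Local Models}\label{sec:global}
We first list the Schubert varieties whose lci locus is everything.

\begin{cor}\label{cor:global}
Let the adjoint group of $G$ be absolutely simple. Then $X_\lambda$ is lci if and only if one of the following holds for the image of $\lambda$.
\begin{enumerate}
\item $\lambda$ is zero or a minuscule weight of $R$.
\item $G$ is split of type $A_n$, and $\lambda$ is a multiple of $\varpi_1$ or of $\varpi_n$.
\item $G$ is of type ${}^2\!D_{n+1}$, ${}^3\!D_4$, or $\As{2n}$, and $\lambda$ is the short dominant root.
\item $G$ is of type ${}^2\!A_5$, and $\lambda=\varpi_3$.
\end{enumerate}
\end{cor}

\begin{proof}
If $X_\lambda$ is lci, then all weights of $\lambda$ have multiplicity one by Prop.~\ref{prp:rational}. The irreducible representations with this property are the trivial and the minuscule ones, the symmetric powers in type $A$ and their duals, the vector representation of $B_n$, the seven-dimensional representation of $G_2$, and the representation $\varpi_3$ of $C_3$ \cite{Ho}. It remains to apply the main theorem to these. In the last case, the only smaller dominant weight is $\varpi_1$, and the support of $\varpi_3-\varpi_1=\alpha_2+\alpha_3$ is of type $B_2$. The group $G_J$ is split if $G$ is split. Otherwise it is of type ${}^2\!D_3$, and (B) holds.
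\end{proof}

Now let $p\ge5$. Consider a reductive group over a $p$-adic field that splits over a tame extension, and assume that $p$ does not divide the order of the fundamental group of its derived group. We fix a minuscule cocharacter and a parahoric subgroup that is special over the maximal unramified extension. Let $M^\loc$ be the associated local model of Pappas and Zhu. It is flat, and its geometric special fiber is the Schubert variety $X_\lambda$ for the corresponding group over $\bar{\mathbb F}_p((t))$, where $\lambda$ is the image of the cocharacter in $X_*(T)_I$ \cite{PZ}. For ramified unitary groups, the special fiber was first shown to be reduced and irreducible by Pappas and Rapoport \cite{PR09} and, in type $\As{2n}$, by Arzdorf \cite{Ar}.

\begin{cor}
The local model $M^\loc$ is lci along the stratum $O_\mu$ of its special fiber if and only if $(\lambda,\mu)$ satisfies the conditions of Thm.~\ref{thm:main}. It is lci if and only if, on every simple factor, $\lambda$ occurs in the list of Cor.~\ref{cor:global}.
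\end{cor}

\begin{proof}
The generic fiber is smooth. A flat scheme of finite type over a discrete valuation ring is lci at a point of the special fiber if and only if the geometric special fiber is lci there.
\end{proof}

\begin{rem}
For a ramified unitary group of signature $(N-s,s)$, with $N\ge3$ and $0<s\le N/2$, we have $\lambda=\eps_1+\dots+\eps_s$. The local models with $s=1$ in types ${}^2\!A_{2n-1}$ and $\As{2n}$ are smooth. Apart from these, exactly two local models of special level are lci, namely those of signature $(2,2)$ and $(3,3)$. In both, the singularity is a four-dimensional quadric cone.
\end{rem}

\begin{thebibliography}{FKMM}
\bibitem[Ar]{Ar} K.~Arzdorf, \emph{On local models with special parahoric level structure}, Michigan Math.\ J. \textbf{58} (2009).
\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, \emph{When is the multiplicity of a weight equal to $1$?}, Funct.\ Anal.\ Appl. \textbf{24} (1990).
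\bibitem[BH]{BH} M.~Besson and J.~Hong, \emph{Smooth locus of twisted affine Schubert varieties and twisted affine Demazure modules}, arXiv:2010.11357.
\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg, and H.~Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv.\ Theor.\ Math.\ Phys. \textbf{23} (2019).
\bibitem[DP]{DP} P.~Deligne and G.~Pappas, \emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compositio Math. \textbf{90} (1994).
\bibitem[EM]{EM} S.~Evens and I.~Mirkovi\'c, \emph{Characteristic cycles for the loop Grassmannian and nilpotent orbits}, Duke Math.\ J. \textbf{97} (1999).
\bibitem[FKMM]{FKMM} M.~Finkelberg, A.~Kuznetsov, N.~Markarian, and I.~Mirkovi\'c, \emph{A note on a symplectic structure on the space of $G$-monopoles}, Comm.\ Math.\ Phys. \textbf{201} (1999).
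\bibitem[HR]{HR} T.~Haines and T.~Richarz, \emph{Smoothness of Schubert varieties in twisted affine Grassmannians}, Duke Math.\ J. \textbf{169} (2020).
\bibitem[HPR]{HPR} X.~He, G.~Pappas, and M.~Rapoport, \emph{Good and semi-stable reductions of Shimura varieties}, J.\ \'Ec.\ polytech.\ Math. \textbf{7} (2020).
\bibitem[Ho]{Ho} R.~Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, The Schur lectures, Israel Math.\ Conf.\ Proc. \textbf{8} (1995).
\bibitem[HW]{HW} C.~Huneke and K.~Watanabe, \emph{Upper bound of multiplicity of $F$-rational rings and $F$-pure rings}, Proc.\ Amer.\ Math.\ Soc. \textbf{143} (2015).
\bibitem[KW]{KW} R.~Kiehl and R.~Weissauer, \emph{Weil conjectures, perverse sheaves and $l$-adic Fourier transform}, Springer, 2001.
\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.
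\bibitem[LNSS]{LNSS} M.~Lehn, Y.~Namikawa, Ch.~Sorger, and D.~van Straten, \emph{On symplectic hypersurfaces}, Adv.\ Stud.\ Pure Math. \textbf{70} (2016).
\bibitem[LT]{LT} J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math.\ J. \textbf{28} (1981).
\bibitem[L1]{L81} G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv.\ Math. \textbf{42} (1981).
\bibitem[L2]{L83} G.~Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque \textbf{101--102} (1983).
\bibitem[MOV]{MOV} A.~Malkin, V.~Ostrik, and M.~Vybornov, \emph{The minimal degeneration singularities in the affine Grassmannians}, Duke Math.\ J. \textbf{126} (2005).
\bibitem[MV]{MV} I.~Mirkovi\'c and M.~Vybornov, \emph{On quiver varieties and affine Grassmannians of type $A$}, C.\ R.\ Math.\ Acad.\ Sci.\ Paris \textbf{336} (2003).
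\bibitem[Na]{Na} Y.~Namikawa, \emph{On the structure of homogeneous symplectic varieties of complete intersection}, Invent.\ Math. \textbf{193} (2013).
\bibitem[PR1]{PR08} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv.\ Math. \textbf{219} (2008).
\bibitem[PR2]{PR09} G.~Pappas and M.~Rapoport, \emph{Local models in the ramified case.\ III.\ Unitary groups}, J.\ Inst.\ Math.\ Jussieu \textbf{8} (2009).
\bibitem[PZho]{PZh} G.~Pappas and R.~Zhou, \emph{On the smooth locus of affine Schubert varieties}, arXiv:2312.14827.
\bibitem[PZhu]{PZ} G.~Pappas and X.~Zhu, \emph{Local models of Shimura varieties and a conjecture of Kottwitz}, Invent.\ Math. \textbf{194} (2013).
\bibitem[Pe]{Pe} S.~Peng, \emph{On the Gorenstein property of local models for $\GL_n$}, arXiv:2611.34580.
\bibitem[Ri]{Ri} T.~Richarz, \emph{Schubert varieties in twisted affine flag varieties and local models}, J.\ Algebra \textbf{375} (2013).
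\bibitem[UW]{UW} H.~\'Ulfarsson and A.~Woo, \emph{Which Schubert varieties are local complete intersections?}, Proc.\ Lond.\ Math.\ Soc. \textbf{107} (2013).
\bibitem[Wi]{Wi} H.~Wiebe, \emph{\"Uber homologische Invarianten lokaler Ringe}, Math.\ Ann. \textbf{179} (1969).
\bibitem[Zh]{Zh} X.~Zhu, \emph{The geometric Satake correspondence for ramified groups}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er. \textbf{48} (2015).
\end{thebibliography}

\end{document}
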